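\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\begin{center}
{\LARGE\bf Halphen's transform and the energy identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Reiter proved that the Euler transform carries the symmetric square of a
Lam\'e equation to its Halphen transform. We derive this from the energy
identity for the Lam\'e equation by integration by parts. Only second order
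operators occur, and no transformation formula is quoted. We also prove the
monodromy form of the theorem, using only the definition of the middle
convolution and the traces of products of rank one matrices.
\end{abstract}

\section{Introduction}

Consider the Lam\'e equation
\begin{equation}\label{lame}
 py''+\tfrac12p'y'+qy=0,\qquad
 p=4\prod_{i=1}^3(x-e_i),\quad q=H-Nx,\quad N=n(n+1),
\end{equation}
with arbitrary $n,H\in\CC$. By halving the elliptic argument, Halphen turned
it into a Heun equation with four equal exponent differences
(cf.\ \cite[Chap.~IX]{Poole}). This transform was applied to arithmetic
questions by Chudnovsky and Chudnovsky \cite{CC} and to uniformization by
Brezhnev \cite{Br}.

Reiter \cite[Cor.~2.3]{R} showed that Halphen's equation is also satisfied by
Euler integrals of products of two solutions of \eqref{lame}. It is one of
three Heun equations which arise in this way. His proof, the only one known
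to us, passes through two equations of third order. It starts from the formula
for a symmetric square and applies the general formula of \cite{IKSW} for the
Euler transform of a differential equation. The last coefficient of the
result is then factored. When that coefficient vanishes, the derivative of the
Euler integral satisfies an equation of second order.

In Section~\ref{Halphen} we reach the Heun equations directly. Since $q$ is
linear, the derivative of the energy $py'^2+qy^2$ of a solution is a constant
multiple of $y^2$. Integrating this relation against the Euler kernel gives
all three equations at once, and also Reiter's equation for an arbitrary
exponent. The proof consists of Lemma~\ref{energy} and Theorem~\ref{main}.
Its ingredients are classical: the energy identity is an integrated form of
the equation of the symmetric square, and integration by parts against
$(t-x)^s$ is Euler's method (cf.\ \cite[Chap.~VIII]{Ince}). The resulting
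relation between moments is of the same kind as the Kramers--Pasternack
relation for the hydrogen atom \cite{Pa}.

In Section~\ref{Mono} we treat the corresponding statement for monodromy
tuples \cite[Thm.~4.11]{R}. The proof in \cite{R} distinguishes three cases
for the monodromy at infinity. It uses the dimension formula for the middle
convolution, its effect on Jordan forms, its compatibility with coalescing,
and its multiplicativity. We need none of these, because here the convolution
just replaces a symmetric $3\times3$ matrix by the skew matrix with the same
entries above the diagonal. This link between three reflections and three
unipotent matrices is due to Dubrovin and Mazzocco \cite{DM}. It was
generalized by Boalch \cite{Bo} and related to the middle convolution by
Dettweiler and Reiter \cite{DRP}.

The tables of arithmetic Lam\'e equations and the classification of braid
group orbits in \cite{R} are not discussed here.

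\section{The Halphen transform}\label{Halphen}

For $s\in\CC$ we put
\[
 M_sz=pz''+(\tfrac12-s)p'z'+(\tfrac12s^2p''+4q)z .
\]
Let $\sum e_i=0$ and $\wp'^2=p(\wp)$. If $y$ solves \eqref{lame}, its Halphen
transform is $z=\wp'(v)^n\,y(\wp(2v))$, regarded as a function of $x=\wp(v)$.
The Halphen transform of the equation \eqref{lame} is the equation satisfied
by these functions, namely (cf.\ \cite[Chap.~IX]{Poole})
\begin{equation}\label{halphen}
 M_nz=pz''+(\tfrac12-n)p'z'+4\bigl(n(2n-1)x+H\bigr)z=0 .
\end{equation}

From now on $\sum e_i$ is arbitrary, and $f$ denotes a solution of the
symmetric square of \eqref{lame}, i.e.\ a linear combination of products of
two solutions.

\begin{lemma}\label{energy}
The function $E=\frac12M_0f$ satisfies $E'=-Nf$.
\end{lemma}

\begin{proof}
Products are linear combinations of squares, so we may take $f=y^2$. Then
\eqref{lame} gives $E=py'^2+qy^2$, and
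\[
 E'=2y'\bigl(py''+\tfrac12p'y'+qy\bigr)+q'y^2=-Nf. \qedhere
\]
\end{proof}

Let $\gamma$ be a Pochhammer double loop around $x$ and one of the singular
points, that is, the commutator of a loop around each of the two. It is
contractible in $\CC\setminus\{e_1,e_2,e_3\}$ and has winding number zero
around $x$. Hence $f(t)$ and all powers of $t-x$ return to their initial
branches along $\gamma$, and integration by parts produces no boundary terms.
We write
\[
 m_a(x)=\int_\gamma f(t)(t-x)^a\,dt,\qquad\text{so that}\quad m_a'=-a\,m_{a-1}.
\]

\begin{thm}\label{main}
For every $s\in\CC$ the Euler integral $z=m_{s-1}$ satisfies
\begin{equation}\label{general}
 s\,M_sz=2(2s+1)\bigl(N-s(s+1)\bigr)\,m_s .
\end{equation}
If $s\in\{-\frac12,\,-n-1,\,n\}$, then $M_sz=0$.
\end{thm}

\begin{proof}
Fix $x$ and put $w=t-x$. We evaluate $J=\int_\gamma E(t)w^{s-1}dt$ in two
ways. By Lemma~\ref{energy},
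\begin{equation}\label{first}
 sJ=-\int_\gamma E'(t)w^s\,dt=Nm_s .
\end{equation}
On the other hand $2E=pf''+\frac12p'f'+4qf$, where
\[
 p(t)=p(x)+p'(x)w+\tfrac12p''(x)w^2+4w^3,\qquad q(t)=q(x)-Nw .
\]
The monomial $w^k$ in $p(t)$ contributes to $2J$ the integral
\[
 \int_\gamma\bigl(w^kf''+\tfrac k2w^{k-1}f'\bigr)w^{s-1}dt
 =(s+k-2)\bigl(s-1+\tfrac k2\bigr)m_{s+k-3}.
\]
For $k=0,1,2,3$ this is $z''$, $(\frac12-s)z'$, $s^2z$ and
$(s+1)(s+\frac12)m_s$, respectively. Therefore
\begin{equation}\label{second}
 2J=M_sz+\bigl(2(s+1)(2s+1)-4N\bigr)m_s .
\end{equation}
Eliminating $J$ from \eqref{first} and \eqref{second} gives \eqref{general}.

The right side of \eqref{general} vanishes for the three stated values of $s$,
so $M_sz=0$ if $s\neq0$. If $s=0$ is one of these values, then $N=0$ and $E$
is constant. In that case $J=0$, since $\gamma$ has winding number zero, and
$m_0=0$, since $\gamma$ is contractible. So \eqref{second} gives $M_0z=0$.
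\end{proof}

Inserting $\frac12p''=12x-4\sum e_i$ we obtain Reiter's theorem.

\begin{cor}[{\cite[Cor.~2.3]{R}}]\label{three}
The integral $z=\int_\gamma f(t)(t-x)^{s-1}dt$ satisfies the following Heun
equations.
\begin{enumerate}
\item[a)] For $s=-\frac12$:
\[ pz''+p'z'+\Bigl(4H-\sum e_i-(2n+3)(2n-1)x\Bigr)z=0. \]
\item[b)] For $s=-n-1$:
\[ pz''+(\tfrac32+n)p'z'
   +4\Bigl(H-(n+1)^2\sum e_i+(n+1)(2n+3)x\Bigr)z=0. \]
\item[c)] For $s=n$:
\[ pz''+(\tfrac12-n)p'z'+4\Bigl(H-n^2\sum e_i+n(2n-1)x\Bigr)z=0. \]
\end{enumerate}
When $\sum e_i=0$, equation {\rm c)} is the Halphen transform
\eqref{halphen}.
\end{cor}

\begin{rem}
The parameter in \cite{R} is $\mu=-s-1$, and the integral used there is a
constant multiple of $m_s$. Since $m_s'=-sz$, identity \eqref{general} reads
\[
 M_{-\mu-1}(m_s')+2(2\mu+1)(\mu-n)(\mu+n+1)\,m_s=0 ,
\]
which is \cite[Lemma~2.2]{R} for all $\mu$. In case b) the factor $4$ in front
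of $(n+1)^2\sum e_i$ is missing in \cite{R}. This is a misprint, as b) arises
from c) by $n\mapsto-n-1$.
\end{rem}

\begin{ex}
Krammer's equation \cite{Kr} has $p=4x(x-1)(x-81)$ and $q=\frac29x-2$.
Here $M_{-1/2}z=pz''+p'z'+(\frac{35}9x-90)z$, in agreement with
\cite[Ex.~2.6]{R}.
\end{ex}

For general $n$ one can also match individual solutions, which shows that the
integrals exhaust the solutions of \eqref{halphen}.

\begin{cor}
Let $\sum e_i=0$ and $2n\notin\ZZ$. Let $y_1\sim x^{n/2}$ and
$y_2\sim x^{-(n+1)/2}$ be the Frobenius solutions of \eqref{lame} at infinity,
and let $\gamma$ be the double loop around a large $x$ and $\infty$. Then
\[
 \int_\gamma y_1(t)y_j(t)(t-x)^{n-1}dt=c_j\,\wp'(v)^n\,y_j(\wp(2v)),
 \qquad x=\wp(v),\quad j=1,2,
\]
with constants $c_j\neq0$.
\end{cor}

\begin{proof}
Both sides solve \eqref{halphen}, whose exponents $-2n$ and $\frac12-n$ at
infinity do not differ by an integer. Put $a=n$ for $j=1$ and $a=-\frac12$ for
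$j=2$. It suffices to see that both sides have the form $x^{a+n}g(1/x)$ with
$g$ holomorphic and $g(0)\ne0$. For the right side this follows from
$\wp'(v)^2=p(x)$ and $\wp(2v)=x/4+O(1)$. On the left we have
$y_1y_j=t^a(1+O(1/t))$, and we substitute $t=x/\tau$. By Pochhammer's formula
\cite[12.43]{WW}, $g(0)$ is a nonzero multiple of
\[
 (1-e^{2\pi in})(1-e^{-2\pi i(a+n)})\,\frac{\Gamma(n)\Gamma(-a-n)}{\Gamma(-a)},
\]
which is nonzero because $2n\notin\ZZ$.
\end{proof}

\section{Monodromy}\label{Mono}

We now turn to the monodromy form of Corollary~\ref{three} a). In this
section the letters $x,y,z$ denote traces.

\begin{defn}
Let $\mathbf A=(A_1,\dots,A_4)\in\GL_2(\CC)^4$ with $A_1A_2A_3A_4=1$. Its
\emph{Fricke parameters} are
\[
 (\tr A_1,\ \tr A_2,\ \tr A_3,\ \tr A_4,\ \tr A_1A_2,\ \tr A_2A_3,\ \tr A_1A_3).
\]
We say that $\mathbf A$ is of \emph{Lam\'e type} if each of $A_1,A_2,A_3$ has
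eigenvalues $1$ and $-1$, and of \emph{unipotent type} if these three matrices
are unipotent. A \emph{sign change} replaces each $A_i$ by $\eta_iA_i$, where
$\eta_i=\pm1$ and $\prod\eta_i=1$.
\end{defn}

The middle convolution $MC_{-1}$ of a tuple $(C_1,\dots,C_4)\in\GL(V)^4$ with
product $1$ is defined as follows \cite[Section~2.1]{DR}. For $k=1,2,3$ let
$\hat B_k$ act on $(X_1,X_2,X_3)\in V^3$ by replacing the component $X_k$ with
\begin{equation}\label{mc}
 -\sum_{j<k}(C_j-1)X_j-C_kX_k+\sum_{j>k}(C_j-1)X_j .
\end{equation}
Let $\mathcal K=\bigoplus_{j=1}^3\ker(C_j-1)$, and let $\mathcal L$ be the
space of vectors fixed by all $\hat B_k$. The middle convolution consists of
the induced maps $B_1,B_2,B_3$ on $V^3/(\mathcal K+\mathcal L)$ together with
$B_4=(B_1B_2B_3)^{-1}$.

\begin{thm}[{\cite[Thm.~4.11]{R}}]\label{trace}
Put
\[
 \phi(0,0,0,a,x,y,z)=(2,2,2,\,-a^2-2,\ 2-x^2,\ 2-y^2,\ 2-z^2).
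\]
\begin{enumerate}
\item Let $\mathbf A$ be of Lam\'e type with Fricke parameters
$P=(0,0,0,a,x,y,z)$, where $(x,y,z)\neq(0,0,0)$. Then
$MC_{-1}(\sym^2\mathbf A)$ is a tuple of unipotent type in $\SL_2(\CC)^4$ with
Fricke parameters $\phi(P)$.
\item The map $\phi$ is a bijection from the Fricke parameters of tuples of
Lam\'e type, taken modulo sign changes, onto the Fricke parameters of tuples of
unipotent type.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\beta$ be a bilinear form on a space of dimension $d$. For vectors
$u_1,u_2,u_3$ put $T_j=1-u_j\,\beta(u_j,\cdot)$ and $\beta_{ij}=\beta(u_i,u_j)$.
Multiplying out gives
\begin{equation}\label{tr}
\begin{aligned}
 \tr T_iT_j&=d-\beta_{ii}-\beta_{jj}+\beta_{ij}\beta_{ji},\\
 \tr T_1T_2T_3&=d-\sum_i\beta_{ii}+\sum_{i<j}\beta_{ij}\beta_{ji}
   -\beta_{12}\beta_{23}\beta_{31}.
\end{aligned}
\end{equation}

Let $V$ be the space of traceless $2\times2$ matrices with the form
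$\langle X,Y\rangle=\tr XY$, so that $XY+YX=\langle X,Y\rangle\cdot1$. The
symmetric square of $A\in\GL_2(\CC)$ is the map $X\mapsto\det(A)AXA^{-1}$ on
$V$. If $\mathbf A$ is of Lam\'e type and $j\le3$, then $A_j\in V$ and
$\langle A_j,A_j\rangle=2$, and $C_j=\sym^2A_j$ is the reflection
\[
 C_jX=-A_jXA_j=X-\langle A_j,X\rangle A_j .
\]
Since $\det A_4=-1$, we have $\tr C_1C_2C_3=\tr\sym^2A_4^{-1}=a^2+1$. Hence
\eqref{tr} gives the Fricke relation
\begin{equation}\label{fricke}
 a^2=x^2+y^2+z^2-xyz-4 .
\end{equation}

(i) The coordinates $\xi_j=\langle A_j,X_j\rangle$ identify $V^3/\mathcal K$
with $\CC^3$. The expression \eqref{mc} equals
\[
 -X_k+S_k,\qquad S_k=\sum_{j\le k}\xi_jA_j-\sum_{j>k}\xi_jA_j ,
\]
and we have
\[
 \langle A_k,S_k\rangle=2\xi_k-(\Omega\xi)_k,\qquad
 \Omega=\begin{pmatrix}0&x&z\\-x&0&y\\-z&-y&0\end{pmatrix}.
\]
Thus $\hat B_k$ replaces $\xi_k$ with $\xi_k-(\Omega\xi)_k$. In particular
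$\mathcal L$ maps into $\ker\Omega$. It maps onto $\ker\Omega$, because for
$\Omega\xi=0$ the vector with components $X_k=S_k/2$ has coordinates $\xi$ and
is fixed by all $\hat B_k$. Therefore
\[
 V^3/(\mathcal K+\mathcal L)=\CC^3/\ker\Omega .
\]
As $\Omega\ne0$, this is a plane with the symplectic form $\omega$ induced by
$\Omega$. On it $B_k=1-u_k\,\omega(u_k,\cdot)$, where $u_k$ is the class of the
$k$-th unit vector. These maps are unipotent. By \eqref{tr} and
\eqref{fricke}, the traces of $B_1B_2$, $B_2B_3$, $B_1B_3$ are $2-x^2$, $2-y^2$,
$2-z^2$, and
\[
 \tr B_4=\tr B_1B_2B_3=2-x^2-y^2-z^2+xyz=-a^2-2 .
\]

(ii) By (i), $\phi$ takes values in the stated set. The excluded case
$x=y=z=0$ has $a^2=-4$ and gives the parameters of the trivial tuple.

Conversely, any three unipotent $2\times2$ matrices can be written as
$1-u_k\,\omega(u_k,\cdot)$ with $\omega=\det$ and $u_k\in\CC^2$. Put
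$x=\omega(u_1,u_2)$, $y=\omega(u_2,u_3)$, $z=\omega(u_1,u_3)$. Every complex
symmetric $3\times3$ matrix is the Gram matrix of three vectors in $V$. So
there are $A_1,A_2,A_3\in V$ with $\langle A_j,A_j\rangle=2$ and with inner
products $x,y,z$. They define a tuple of Lam\'e type, and the trace computation
in (i) shows that $\phi$ maps its parameters to the given ones. Hence $\phi$ is
surjective.

Finally, $\phi(P)$ determines $a^2,x^2,y^2,z^2$, and by \eqref{fricke} also
$xyz$. It therefore determines $a$ up to sign, and $(x,y,z)$ up to changing an
even number of signs. These are exactly the effects of the sign changes, which
multiply $(a,x,y,z)$ by
$(\eta_1\eta_2\eta_3,\ \eta_1\eta_2,\ \eta_2\eta_3,\ \eta_1\eta_3)$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item If $A_4$ has eigenvalues $\alpha,-\alpha^{-1}$, then $B_4$ has eigenvalues
$-\alpha^{2},-\alpha^{-2}$. So the bijection respects the condition, imposed in
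\cite{R}, that the local eigenvalues be roots of unity. Irreducibility of
$\mathbf A$ is not needed.
\item The condition $(x,y,z)\ne(0,0,0)$ in part (i) of the theorem is not stated
in \cite{R}, but it is necessary. It fails for the irreducible tuple in which
$A_1,A_2,A_3$ are the Pauli matrices and $A_4$ is scalar. Then $\Omega=0$ and
the middle convolution is zero.
\end{enumerate}
\end{rem}

\end{document}
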